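\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheoremstyle{numfirst}{8pt}{8pt}{\itshape}{}{\bfseries}{.}{ }{(#2) #1}
\theoremstyle{numfirst}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cx}{\C^\times}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\E}{\mathsf E}
\newcommand{\Ev}{\mathsf E^{\mathrm{var}}}
\newcommand{\Est}{\mathsf E_{\mathrm{st}}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Hod}{\mathrm{Hod}}
\newcommand{\SL}{\mathrm{SL}}
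\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\U}{\mathrm U}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Triv}{Triv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\head}[1]{\par\medskip\noindent{\bfseries\boldmath #1.}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Chains, sections, and mirror symmetry\smallskip\\ for the Hitchin system}

\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Hausel and Thaddeus proved that the moduli spaces of flat $\SL_r$- and $\PGL_r$-connections on a curve are mirror partners in the sense of Strominger--Yau--Zaslow, and that their stringy Hodge numbers agree for $r=2$ and $3$. We give short proofs of both statements. The main step is to count $\cx$-invariant Higgs bundles with a section in two ways. This replaces the separate study of the different fixed components, and it works in every prime rank.
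\end{quote}
}

The space of flat $\SL_r$-connections on a curve carries an action of the group $\Gamma$ of $r$-torsion line bundles, and the quotient is the corresponding space for $\PGL_r$. Hausel and Thaddeus \cite{HT} found two ways in which these spaces behave as a mirror pair. They are fibred by dual special Lagrangian tori, as Strominger, Yau and Zaslow (SYZ) require \cite[Theorem 3.7]{HT}. In ranks $2$ and $3$ they also have the same stringy Hodge numbers \cite[Theorem 10.6]{HT}. Our purpose is to prove both theorems more simply.

The second is the harder. It is now known in all ranks, by $p$-adic integration (Groechenig--Wyss--Ziegler \cite{GWZ}), by motivic integration (Loeser--Wyss \cite{LW}), and by support theorems and vanishing cycles (Maulik--Shen \cite{MS}). In ranks $2$ and $3$, however, the original proof is still the most elementary that we know. It localizes to the Higgs bundles fixed by $\cx$, which are chains $E_0\to E_1\to\cdots$ of vector bundles. Chains of line bundles give the expected answer, so one must show that $\Gamma$ acts trivially on the cohomology of every other fixed component. For the moduli space of stable bundles this is a theorem of Harder and Narasimhan \cite{HN}. For the remaining components in rank $3$ it is deduced in \cite{HT} from Gothen's description of them \cite{Go} and Thaddeus's sequence of flips \cite{Th}. In higher prime rank it is left there as a conjecture.

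We use none of these results. Equip a chain with a section of $E_0$. The section generates a subchain of line bundles, and if this is not the whole chain, the quotient can be twisted freely by the Jacobian. If the chain is unstable, its destabilizing subchain can be twisted freely too. A family with such freedom contributes only $\Gamma$-invariant terms to the Hodge numbers. So the family of all pairs and the family of unstable pairs both contribute only invariant terms, and the same follows for the stable pairs by subtraction.

The other steps also become shorter. On the $\PGL_r$ side we pass to the cover of each fixed locus defined by the gerbe. Modulo $\Gamma$ it is an affine bundle over a quotient of two Jacobians, so there is no need to follow the components of a Prym variety or the Weil pairing. Since this is done directly for connections, no compactification is needed to compare them with Higgs bundles. Finally, both directions of SYZ duality come from one formula on the Jacobian of the spectral curve. The descent of a single vector bundle takes the place of the central extensions in \cite[\S3]{HT}.

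Several ideas are borrowed. Counting objects with a section in two ways is familiar from the theory of stable pairs, as in Bridgeland \cite{Br1} and Mozgovoy--Reineke \cite{MR}, and our treatment of extensions of chains is that of Garc\'\i a-Prada--Heinloth--Schmitt \cite{GHS}. The description of the fixed points of $\Gamma$ by cyclic covers is due to Narasimhan--Ramanan \cite{NR}. The Higgs analogue of our space $Y$ appears in \cite{MS}, and the gerbe is described by lifts of automorphisms in \cite{GWZ}. Our SYZ argument rests on the autoduality of the Jacobian, as does the original; for other groups see \cite{DP,De}. The two lemmas of \S5 are known, and are proved here for completeness.

We recall the spaces in \S1 and prove SYZ duality, Theorem \eqref{syz}, in \S2. The Hodge numbers are defined in \S3 and computed for $\PGL_r$ in \S4. The $\SL_r$ side is reduced to chains in \S5. The double count is in \S6, which ends with the equality of Hodge numbers, Theorem \eqref{main}.

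\section{The moduli spaces and their gerbes}

Let $C$ be a smooth complex projective curve of genus $g\ge2$, with canonical bundle $K$ and basepoint $c$. Put $J=\Pic^0C$, $\Gamma=J[r]$ and $n=(r^2-1)(g-1)$. Write $L_\gamma$ for the flat unitary line bundle given by $\gamma\in\Gamma$.

\head{Higgs bundles and connections}
Let $M^d_\Dol$ be the moduli space of stable trace-free Higgs bundles of rank $r$ and determinant $\cO(dc)$. Let $M^d_\DR$ be the moduli space of irreducible rank $r$ connections with a logarithmic pole of residue $-d/r$ at $c$, whose determinant is $\cO(dc)$ with its tautological connection. The group $\Gamma$ acts on both by tensor product, and the quotients are the $\PGL_r$ spaces. We assume the following foundational facts \cite{Hi1,Hi2,BNR,Ni,Si1,Si2}.

\begin{itemize}
\item The spaces $M^d_\Dol$ and $M^d_\DR$ are two complex structures, of dimension $2n$, on one hyperk\"ahler manifold with $\Gamma$-action. Scaling the Higgs field gives a $\cx$-action on $M^d_\Dol$ for which the holomorphic symplectic form has weight $1$.

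\item The Hitchin map $M^d_\Dol\to\bigoplus_{i=2}^rH^0(K^i)$ is $\Gamma$-invariant. A point of the base defines a spectral cover $\pi:X\to C$ with $\pi_*\cO_X=\bigoplus_{i=0}^{r-1}K^{-i}$. As in \cite{HT}, the {\em regular} fibres are those over the open set $U$ where $X$ is smooth. They are complex Lagrangian in $M^d_\Dol$, hence special Lagrangian in $M^d_\DR$. After a square root of $K$ is fixed, $L\mapsto\pi_*L\otimes K^{(r-1)/2}$ identifies
\[P^d=\Nm^{-1}(\cO(dc))\subset\Pic^dX\]
with the regular fibre.

\item If $(r,d)=1$, there is a smooth quasi-projective family $M^d_\Hod\to\C$ whose fibres over $0$ and $1$ are $M^d_\Dol$ and $M^d_\DR$. The actions of $\Gamma$ and $\cx$ extend to commuting actions on it, the latter covering scalar multiplication on $\C$, and $\lim_{t\to0}t\cdot x$ exists for every $x$. (See \cite[\S10]{Si2}, and \cite[\S4]{HPL} for nonzero degree.)
\end{itemize}

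\head{The gerbes}
The projective spaces $\PP(E_c)$ form a bundle $\Psi$ on the moduli space. Its local liftings to $\SL_r$-bundles form a $\mu_r$-gerbe $B$, which we regard as a flat $\U(1)$-gerbe. The identity $\PP(E_c)=\PP((E\otimes L)_c)$ makes $\Psi$ equivariant for $\Gamma$, so $B$ descends to a gerbe $\hat B$ on the quotient orbifold.

For a flat $\U(1)$-gerbe $B$ on $Z$, let $\Triv(Z,B)$ be the set of equivalence classes of trivializations. If nonempty, it is a torsor for the group $H^1(Z,\U(1))$ of flat unitary line bundles. When $Z$ is a complex torus we identify this group with $\Pic^0Z$. Two Calabi--Yau orbifolds with gerbes are {\em SYZ mirror partners} if they are fibred over a common base, their regular fibres are special Lagrangian tori, and each regular fibre is identified with $\Triv$ of the other, smoothly over the base.

\section{Duality of the Hitchin fibres}

In this section $r$, $d$ and $e$ are arbitrary. Fix a point of $U$ and put $\tilde J^d=\Pic^dX$. The map $\pi^*:J\to\tilde J^0$ is injective, since for $A\in J$
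\[H^0(X,\pi^*A)=\textstyle\bigoplus_{i=0}^{r-1}H^0(C,A\otimes K^{-i})=H^0(C,A).\]
As $\Nm\pi^*A=A^r$, each $J$-orbit in $\tilde J^d$ meets $P^d$ in one $\Gamma$-orbit. The $\PGL_r$ fibre $\hat P^d=P^d/\Gamma$ is therefore $\tilde J^d/J$, and we have maps
\[P^d\xrightarrow{\ i\ }\tilde J^d\xrightarrow{\ p\ }\hat P^d.\]

Let $\cL$ be a universal line bundle on $\tilde J^d\times X$ whose restriction $\cL_y$ to $\tilde J^d\times\{y\}$ lies in $\Pic^0\tilde J^d$ for one, and hence every, $y\in X$. For a divisor $D=\sum n_yy$ put $\cL_D=\bigotimes\cL_y^{n_y}$. The autoduality of the Jacobian says that $\cO(D)\mapsto\cL_D^{-1}$ is an isomorphism $\tilde J^0\cong\Pic^0\tilde J^d$, and that $\Nm$ and $\pi^*$ are dual to each other. Since $\pi^*$ is injective, $P^0$ is connected, and
\begin{equation}\label{dual}
\Pic^0\hat P^d\xrightarrow{p^*}\Pic^0\tilde J^d\xrightarrow{i^*}\Pic^0P^d
\qquad\text{is}\qquad
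P^0\hookrightarrow\tilde J^0\twoheadrightarrow\hat P^0.
\end{equation}

Let $V$ be the restriction of $\pi_*\cL$ to $\tilde J^d\times\{c\}$. It is filtered by line bundles $\cL_y$ with $\pi(y)=c$, so $\det V\in\Pic^0\tilde J^d$. The group $J$ acts on $\PP V$, extending the action of $\Gamma$ on $\Psi|_{P^d}$. Thus the gerbe $\tilde B$ of liftings of $\PP V$ satisfies $\tilde B=p^*\hat B$ and $i^*\tilde B=B$.

In general, a rank $r$ bundle $W$ on a complex torus with $\det W\in\Pic^0$ determines a $\U(1)$-trivialization $z(W)$ of the gerbe of liftings of $\PP W$. Choose $R\in\Pic^0$ with $R^r\cong\det W$, take the trivialization given by the lifting $W\otimes R^{-1}$, and tensor it by the flat line bundle $R$. A different choice of $R$ changes the last two steps by opposite amounts. So $z(W)$ is well defined, commutes with pullback, and satisfies $z(W\otimes Q)=z(W)\otimes Q$ for $Q\in\Pic^0$.

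\begin{proposition}\label{triv}
There are isomorphisms of torsors, smooth over $U$, which identify
\[\Triv(\hat P^d,\hat B^e)\xrightarrow{p^*}\Triv(\tilde J^d,\tilde B^e)\xrightarrow{i^*}\Triv(P^d,B^e)
\qquad\text{with}\qquad
P^e\hookrightarrow\tilde J^e\twoheadrightarrow\hat P^e.\]
\end{proposition}

\begin{proof}
For a divisor $D$ of degree $e$ on $X$, set
\[\theta(D)=z(V)^e\otimes\cL_D^{-1}\ \in\ \Triv(\tilde J^d,\tilde B^e).\]
Replacing $\cL$ by $\cL\otimes Q$ multiplies the two factors by $Q^e$ and $Q^{-e}$, so $\theta$ is independent of $\cL$. By autoduality it defines an isomorphism of $\tilde J^0$-torsors $\tilde J^e\to\Triv(\tilde J^d,\tilde B^e)$. By \eqref{dual}, $i^*$ is the quotient by $J$. This identifies the middle and right-hand terms.

For the left-hand term, choose $y\in X$ over $c$. The bundle $V\otimes\cL_y^{-1}$ has fibre $\Hom(L_y,(\pi_*L)_c)$ at $L$. Replacing $L$ by $L\otimes\pi^*A$ tensors both source and target by the line $A_c$. The action of $J$ on $\PP V$ therefore lifts to $V\otimes\cL_y^{-1}$, which descends to a bundle $W$ on $\hat P^d$, and $\hat B$ is the gerbe of liftings of $\PP W$. Also $\det W\in\Pic^0\hat P^d$, because $p^*$ is injective on $H^2$. So $z(W)^e$ trivializes $\hat B^e$, and
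\[p^*z(W)^e=z(V\otimes\cL_y^{-1})^e=\theta(ey).\]
By \eqref{dual}, $p^*$ identifies $\Triv(\hat P^d,\hat B^e)$ with the $P^0$-orbit of $\cO(ey)$. This orbit is $P^e$, since $\Nm\cO(ey)=\cO(ec)$.

Locally on $U$ we may choose $\cL$, $D$ and an $r$th root of $\det V$ to vary holomorphically. Hence $\theta$ is a smooth isomorphism of torus bundles, and so are the maps it induces on the subbundle and the quotient.
\end{proof}

The outer identifications are the two that the definition asks for.

\begin{theorem}\label{syz}
For all $r$ and all $d,e\in\Z$, the pairs $(M^d_\DR,B^e)$ and $(M^e_\DR/\Gamma,\hat B^d)$ are SYZ mirror partners. \qed
\end{theorem}

\section{\boldmath Stringy $E$-polynomials}

From now on $r$ is prime, and $d$ and $e$ are prime to $r$. For a variety $Z$ let
\[\E(Z)=\sum_{i,j,k}(-1)^k\,h^{i,j}\bigl(H^k_c(Z)\bigr)\,u^iv^j,\qquad q=uv.\]
If $\Gamma$ acts on $Z$, let $\E(Z)^\Gamma$ be the same sum for the invariant cohomology, and call $\Ev(Z)=\E(Z)-\E(Z)^\Gamma$ the {\em variant} part. These polynomials are additive over invariant stratifications. Passing to an equivariant affine bundle of rank $k$ multiplies them by $q^k$.

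The stringy polynomial of a smooth variety is $\E$, whatever the gerbe. For $M=M^e_\DR$, that of the quotient is by definition \cite[\S4]{HT}
\begin{equation}\label{stringy}
\Est^{\hat B^d}(M/\Gamma)=\E(M)^\Gamma+\sum_{\gamma\ne1}q^{F(\gamma)}\,\E(M^\gamma;\ell_\gamma^d)^\Gamma.
\end{equation}
Here $F(\gamma)=\sum w_j$, where $e^{2\pi iw_j}$ with $0\le w_j<1$ are the eigenvalues of $\gamma$ on $TM|_{M^\gamma}$. Since $\gamma$ preserves the holomorphic symplectic form, they come in inverse pairs, and $F(\gamma)$ is half the codimension of $M^\gamma$. On $M^\gamma$ the element $\gamma$ acts as an automorphism of $B$, that is, as a $\Gamma$-equivariant $\mu_r$-torsor, and $\ell_\gamma$ is the associated rank one local system.

One polynomial will occur on both sides. If $\gamma\ne1$ and $0<i<r$, the local system $L_\gamma^i$ is nontrivial. Its only cohomology is $H^1(C,L_\gamma^i)$, with $h^{1,0}=h^{0,1}=g-1$. So $\Lambda^mH^1(C,L_\gamma^i)$, placed in degree $m$, has $E$-polynomial $a_m$, where $\sum a_mt^m=\bigl((1-ut)(1-vt)\bigr)^{g-1}$. Put
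\begin{equation}\label{T}
T=\sum_{m_1+2m_2+\dots+(r-1)m_{r-1}\,\equiv\,d\ (\mathrm{mod}\ r)}a_{m_1}\cdots a_{m_{r-1}}.
\end{equation}
Reversing the order of the $m_i$ shows that $T$ is unchanged when $d$ is replaced by $-d$, so sign conventions will not matter.

\section{\boldmath The twisted sectors for $\PGL_r$}

\begin{proposition}\label{pgl}
Each term with $\gamma\ne1$ in \eqref{stringy} equals $q^nT$.
\end{proposition}

\begin{proof}
Trivialize $L_\gamma$ at $c$, and hence $L_\gamma^r$ on $C$. At a point $(E,\nabla)\in M^\gamma$ there is a flat isomorphism $f:E\otimes L_\gamma\to E$, unique up to a scalar, and $\gamma$ acts on $\PP(E_c)$ by $f_c$. An automorphism of a projective bundle acts on its gerbe of liftings by the torsor of its own lifts to $\SL_r$. So the $\mu_r$-torsor defining $\ell_\gamma$ is
\[Y=\{(E,\nabla,f):\det f_c=1\}\longrightarrow M^\gamma,\]
on which $\delta\in\Gamma$ acts by tensoring the whole triple with $L_\delta$. We need the part of $H^*_c(Y)^\Gamma$ on which $\mu_r$ has weight $\pm d$.

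Let $\pi:X\to C$ now be the connected unramified $\mu_r$-cover with $\pi_*\cO_X=\bigoplus_{i=0}^{r-1}L_\gamma^i$. For $0<i<r$ the trace of $f^i$ is a section of $L_\gamma^{-i}$, hence zero. Thus the scalar $f^r$ equals $(-1)^{r-1}\det f_c$. After rescaling $f$ by a fixed constant, the condition defining $Y$ becomes $f^r=1$. This says that $f$ makes $E$ a $\pi_*\cO_X$-module, so $E=\pi_*L$ for a line bundle $L$. Flatness of $f$ says that $\nabla$ comes from a connection on $L$. Hence $Y$ is the space of rank one connections on $X$, with residue $-e/r$ at each point over $c$, whose direct image has the prescribed determinant. The group $\mu_r$ acts by deck transformations, and $\delta\in\Gamma$ by tensoring with $\pi^*L_\delta$.

Forgetting the connection maps $Y$ to
\[Y_0=\{L\in\Pic^eX:\det\pi_*L\cong\cO(ec)\}.\]
Every $L$ of degree $e$ has a connection with these residues, since they sum to $-e$. Adding a $1$-form changes the determinant connection by its trace, and the trace $H^0(K_X)\to H^0(K)$ is onto. So $Y\to Y_0$ is an affine bundle of rank $k=g(X)-g$.

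Since $\det\pi_*(L\otimes\pi^*A)=\det\pi_*L\otimes A^r$, each $J$-orbit in $\Pic^eX$ meets $Y_0$ in one $\Gamma$-orbit. Therefore
\[Y_0/\Gamma=\Pic^eX\,/\,\pi^*J.\]
This is a complex torus of dimension $k$. Its cohomology is the exterior algebra on the non-invariant part of $H^1(X)$, namely $\bigoplus_{i=1}^{r-1}H^1(C,L_\gamma^i)$. Up to an overall sign, $\mu_r$ has weight $i$ on the $i$th summand, so the part of weight $\pm d$ in the exterior algebra has $E$-polynomial $T$. Hence $\E(M^\gamma;\ell_\gamma^d)^\Gamma=q^kT$. Finally $\dim M^\gamma=\dim Y=2k$, so $F(\gamma)=n-k$.
\end{proof}

\section{From connections to chains}

A {\em chain} is a Higgs bundle with a grading $E=\bigoplus_{i\ge0}E_i$ such that $\phi(E_i)\subset E_{i+1}\otimes K$. Its {\em type} is the list of ranks and degrees of the $E_i$. Stability of a chain will always mean stability of the Higgs bundle. The fixed points of $\cx$ on $M^d_\Dol$ are the stable chains \cite[Lemma 4.1]{Si1}. The grading has no gaps, and is unique once we require $E_0\ne0$. Thus the fixed locus is the disjoint union of the moduli spaces $N_\tau$ of stable chains of type $\tau$ with $E_0\neq0$ and determinant $\cO(dc)$.

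The first lemma is Nakajima's argument from the appendix to \cite{CBV}; compare \cite{AO,HPL}.

\begin{lemma}\label{bb}
$\Ev(M^d_\DR)=q^n\sum_\tau\Ev(N_\tau)$.
\end{lemma}

\begin{proof}
By Bia\l ynicki-Birula \cite{BB}, a smooth quasi-projective $\cx$-variety in which all limits as $t\to0$ exist is a disjoint union of affine bundles over its fixed components, each of rank the number of positive tangent weights. The spaces $M^d_\Dol$ and $M^d_\Hod$ have the same fixed locus. In $M^d_\Dol$ the symplectic form pairs weight $j$ with weight $1-j$, so there are $n$ positive weights. In $M^d_\Hod$ there is one more, from the base. Since $M^d_\Hod\setminus M^d_\Dol\cong\cx\times M^d_\DR$, we get
\[(q-1)\,\Ev(M^d_\DR)=(q^{n+1}-q^n)\sum_\tau\Ev(N_\tau).\qedhere\]
\end{proof}

The second is the computation of Hitchin \cite{Hi1} and Gothen \cite{Go}, as extended in \cite[\S10]{HT}.

\begin{lemma}\label{lines}
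The sum of $\Ev(N_\tau)$ over the types with ranks $(1,\dots,1)$ is $(r^{2g}-1)\,T$.
\end{lemma}

\begin{proof}
In a stable chain of line bundles each map $E_{i-1}\to E_i\otimes K$ is nonzero. Consider all chains with this property whose maps vanish on divisors $D_i$ of given degrees $m_i$, for $0<i<r$. Such a chain is determined by the $D_i$ and $E_{r-1}$, and the determinant condition reads
\[E_{r-1}^{\,r}\cong K^{-r(r-1)/2}\bigl(dc+\textstyle\sum iD_i\bigr).\]
It has solutions exactly when $\sum im_i\equiv-d\pmod r$. They form a $\Gamma$-cover of $\prod S^{m_i}C$, pulled back from the $r$th power map of $J$. The direct image of $\C$ under that map is the sum of all rank one local systems of order dividing $r$, and these correspond under the Abel--Jacobi map to the $L_\gamma$. Pulling back to $\prod C^{m_i}$, applying the K\"unneth formula and taking invariants of the symmetric groups, we find that the variant cohomology of the cover is
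\[\bigoplus_{\gamma\ne1}\ \bigotimes_{i=1}^{r-1}\Lambda^{m_i}H^1(C,L_\gamma^i).\]

The $\phi$-invariant subbundles are the tails $\bigoplus_{i\ge j}E_i$, so stability depends only on the $m_i$. If some $m_i>2g-2$, the space displayed above is zero. Otherwise the degrees of the $E_i$ are nonincreasing, so the chains are semistable, and hence stable as $(r,d)=1$. We may therefore sum over all $(m_i)$, and the result is $(r^{2g}-1)$ times \eqref{T}.
\end{proof}

\section{Chains with a section}

It remains to show that the other types contribute nothing.

\head{Negligible families}
All our stacks are of finite type with affine stabilizers. The $E$-polynomial extends to them, with values in $\Q(u,v)$, by $\E([Z/\GL_k])=\E(Z)/\E(\GL_k)$. It is additive over stratifications, multiplicative on products, and preserved by morphisms that are equivalences on $\C$-points. It is multiplied by $q^k$ on passing to an affine bundle of rank $k$, or to a vector bundle stack $[V^1/V^0]$ with $\rk V^1-\rk V^0=k$. See \cite[\S3]{Br2} and \cite[Lemma 3.3]{GHS}.

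Given a stack $\cX$ with a morphism $\det:\cX\to\Pic^dC$, form the $\Gamma$-cover
\[\cX'=\{(x,L)\in\cX\times J:\det x\otimes L^r\cong\cO(dc)\}.\]
Call $\cX$ {\em negligible} if $\E(\cX')=\E(\cX)$. If two of $\cX$, a substack and its complement are negligible, so is the third. An affine bundle, projective bundle or vector bundle stack over $\cX$ is negligible if and only if $\cX$ is.

\begin{lemma}\label{twist}
Suppose $J$ acts on $\cX$ with $\det(A\cdot x)=A^k\otimes\det x$, where $0<k<r$. Then $\cX$ is negligible.
\end{lemma}

\begin{proof}
Consider the stack of $(A,x,L)\in J\times\cX\times J$ with $\det x\otimes A^kL^r\cong\cO(dc)$. Replacing $x$ by $A\cdot x$ identifies it with $J\times\cX'$. As $r$ is prime, $(k,r)$ is a row of a matrix in $\SL_2(\Z)$, so a change of coordinates on $J\times J$ also identifies it with $J\times\cX$. Now cancel $\E(J)$.
\end{proof}

\begin{lemma}\label{ext}
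Let the stacks $\mathcal S$ and $\mathcal Q$ carry families of nonzero chains $S$ and $Q$ of fixed types, with total rank $r$ and total degree $d$. Suppose that $J$ acts on one of the two stacks by tensoring its chains, and that every morphism of Higgs bundles $S\to Q$ which lowers the grading by one is zero. Then the stack of extensions of chains $0\to S\to E\to Q\to0$ over $\mathcal S\times\mathcal Q$ is negligible.
\end{lemma}

\begin{proof}
Locally on $C$ we can split $E_i=S_i\oplus Q_i$. The changes of splitting and the off-diagonal part of the Higgs field form the two terms of the complex
\[\textstyle\bigoplus_i\cHom(Q_i,S_i)\xrightarrow{\ [\phi,\,\cdot\,]\ }\bigoplus_i\cHom(Q_i,S_{i+1})\otimes K.\]
Thus $\HH^1$ classifies the extensions and $\HH^0$ is their automorphism group. By Serre duality, $\HH^2$ is dual to the space of collections of maps $S_{i+1}\to Q_i$ commuting with $\phi$, which is zero by hypothesis. The direct image of the complex on $\mathcal S\times\mathcal Q$ is then locally a two-term complex of vector bundles $V^0\to V^1$, and the extensions form the vector bundle stack $[V^1/V^0]$ \cite[Proposition 3.1]{GHS}. Its rank is constant by Riemann--Roch. The base $\mathcal S\times\mathcal Q$, with $\det E=\det S\otimes\det Q$, is negligible by Lemma \eqref{twist}.
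\end{proof}

\head{The double count}
We apply Lemma \eqref{ext} twice, first twisting the quotient and then the subchain.

\begin{proposition}\label{key}
If some $E_i$ has rank at least $2$ in the type $\tau$, then $\Ev(N_\tau)=0$.
\end{proposition}

\begin{proof}
Put $b=(r-1)(2g-2)$. Call a chain {\em admissible} if its underlying vector bundle has no quotient bundle of slope less than $-b$. This condition is open, and is preserved by quotients, extensions and tensoring by $J$. Admissible chains of a given type form a bounded family. The degrees of the terms of an admissible chain are bounded below, so $\tau$ is a sum of two admissible types in only finitely many ways.

After tensoring by a power of $\cO(c)$ we may assume $d/r>b+2g-2$. Then
\begin{equation}\label{big}
\begin{array}{c}
\text{a semistable chain $S$ of rank $\le r$ and slope $\ge d/r$}\\
\text{is admissible and has $H^1(S)=0$.}
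\end{array}
\end{equation}
Indeed, consecutive Harder--Narasimhan slopes of the vector bundle $S$ differ by at most $2g-2$, since at a larger gap the corresponding subbundle would be $\phi$-invariant and destabilizing. So all these slopes exceed $2g-2$.

Let $\cZ$ be the stack of pairs $(E,s)$, where $E$ is an admissible chain of type $\tau$, with any determinant, and $s\in H^0(E_0)$ is nonzero.

\smallskip
{\em The whole of $\cZ$ is negligible.}
Let $S_i\subset E_i$ be the saturation of the image of $\phi^is:K^{-i}\to E_i$. It is either zero or a line bundle of degree at least $-i(2g-2)\ge-b$. So $S=\bigoplus S_i$ is a nonzero admissible subchain, and $Q=E/S$ is nonzero by the hypothesis on $\tau$. To give $(E,s)$ is therefore to give a pair $(S,s)$ in which $s$ generically generates $S$ under $\phi$, an arbitrary admissible chain $Q$ of the complementary type, and an extension of $Q$ by $S$. A Higgs morphism $S\to Q$ lowering the grading kills $s\in H^0(S_0)$, hence every $\phi^is$, and so is zero. Since $J$ acts on the stack of $Q$, Lemma \eqref{ext} applies for each type of $S$.

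\smallskip
{\em The unstable part of $\cZ$ is negligible.}
If $E$ is not stable, then it is not semistable, as $(r,d)=1$. Now let $S$ be its maximal destabilizing Higgs subbundle. Multiplication by $t^i$ on $E_i$ conjugates $\phi$ to $t\phi$, so it preserves $S$ by uniqueness. Thus $S$ is a subchain. By \eqref{big}, to give an unstable admissible $E$ is to give a semistable chain $S$ of slope $\mu>d/r$, an admissible chain $Q$ of the complementary type whose nonzero Higgs subsheaves all have slope less than $\mu$, and an extension of $Q$ by $S$. Comparing slopes, every Higgs morphism $S\to Q$ is zero. Since $J$ acts on the stack of $S$, Lemma \eqref{ext} shows that for each type of $S$ the pairs $(E,0)$ form a negligible stack.

Now allow any $s\in H^0(E_0)$, and let $\bar s$ be its image in $H^0(Q_0)$. The pairs $(E,\bar s)$ form a negligible stack by the same lemma, with $\mathcal Q$ the stack of pairs $(Q,\bar s)$. Since $H^1(S_0)=0$ by \eqref{big}, the lifts $s$ of $\bar s$ form an affine bundle over it, of rank $\chi(S_0)$. So the stack of all $(E,s)$ is negligible, and it remains so when the locus $s=0$ is removed.

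\smallskip
It follows that the stable part of $\cZ$ is negligible. Let $G$ be the moduli space of stable chains of type $\tau$ with any determinant. By \eqref{big} and its proof, they are all admissible, and $h^0(E_0)$ is constant and positive. Their automorphisms are scalars, so the stable part of $\cZ$ is the projective bundle over $G$ with fibre $\PP H^0(E_0)$. Hence $G$ is negligible.

Finally, $(E,L)\mapsto(E\otimes L,L)$ identifies $G'$ with $N_\tau\times J$, and $G$ is its quotient by the diagonal action of $\Gamma$. Translations act trivially on $H^*(J)$, so the equation $\E(G')=\E(G)$ reads $\E(N_\tau)\,\E(J)=\E(N_\tau)^\Gamma\,\E(J)$.
\end{proof}

\begin{theorem}\label{main}
Let $r$ be prime, and let $d,e$ be prime to $r$ with $e\equiv\pm d\pmod r$. Then
\[\Est^{B^e}(M^d_\DR)=\Est^{\hat B^d}(M^e_\DR/\Gamma).\]
In particular, for $r=2$ and $3$ this holds for all $d$ and $e$ prime to $r$.
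\end{theorem}

\begin{proof}
By Lemmas \eqref{bb} and \eqref{lines} and Proposition \eqref{key}, the left-hand side is
\[\E(M^d_\DR)^\Gamma+(r^{2g}-1)\,q^nT.\]
By Proposition \eqref{pgl}, the right-hand side is
\[\E(M^e_\DR)^\Gamma+(r^{2g}-1)\,q^nT.\]
Tensoring by a power of $\cO(c)$, after dualizing if necessary, gives an isomorphism $M^d_\DR/\Gamma\cong M^e_\DR/\Gamma$, so the first terms agree.
\end{proof}

The congruence on $d$ and $e$ was used only in the last sentence. To remove it for primes $r\ge5$ one needs to know that $\E(M^d_\DR)^\Gamma$ is independent of $d$. This follows from \cite{GWZ}, and we do not reprove it. It is essentially the first of the two conjectures that close \cite{HT}. The second is Proposition \eqref{key}, which can also be deduced from \cite{GWZ} but is proved here directly.

\end{document}
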